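\documentclass[preprintnumbers,amsmath,amssymb,10pt]{revtex4}

\newcommand{\D}{{\cal D}}
\newcommand{\N}{{\cal N}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\dR}{\partial_R}

\begin{document}

\title{Gravitational collapse of a perfect fluid: censorship for stiff matter
and naked singularities for negative pressures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which equations of state $p=k\rho$ the central singularity of a
spherical perfect fluid can be seen. For $k=1$ we prove that it is never
visible from within the fluid. Starting from any smooth data, the centre
becomes singular if and only if the integral of $\sqrt\rho$ along its world
line diverges, and no event in the fluid can then receive a signal from the
singularity. No genericity, self-similarity or expansion about the centre is
assumed, and the result extends to $p=\rho-\rho_0$. For every $-1<k<0$, on the
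other hand, we construct analytic solutions which collapse from regular data to
a locally naked singularity. Thus naked singularities do occur throughout the
negative range of $k$, while the stiff equation of state by itself rules them
out.
\end{abstract}

\maketitle

\section{Introduction}

The cosmic censorship conjecture \cite{pen69} asserts that the singularities
produced by gravitational collapse cannot be observed. Much of what is known
about it comes from spherical models. Dust can collapse to a naked singularity
\cite{chr84}. For a perfect fluid with $p=k\rho$ and small $k>0$, naked
singularities were found numerically \cite{op,har}, and their existence was
proved by Guo, Had\v{z}i\'c and Jang \cite{ghj}; for their instability under
non-spherical perturbations see \cite{llz}. A massless scalar field also forms
naked singularities \cite{chr94}. Christodoulou showed that these are
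non-generic among data of bounded variation \cite{chr99}, although stability
holds in a finer topology \cite{zheng}.

Goswami and Joshi \cite{gj} considered the whole range $-1<k\le1$. They
concluded that both a black hole and a naked singularity can result for any
such $k$, so that its value plays no special part. Their argument assumes that
there are solutions whose mass function, and certain related functions, remain
regular up to the singularity. The analysis of \cite{ggmp} for positive
pressures is conditional in a similar way. At the two ends of the range the
question has remained unsettled. For the stiff fluid, $k=1$, Bhattacharya,
Goswami and Joshi \cite{bgj} argued that the singularity is simultaneous or
lies at infinite comoving time. They assumed a continual collapse, an ordering
of the shells, and an expansion of the mass function about the centre. From a
truncated expansion of the same equations, Goswami, Joshi and Malafarina
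\cite{gjm} later reported locally naked singularities for data close to
Friedmann collapse. For $k<0$, non-central singularities were examined in
\cite{cjjs} under an assumption on the form of the density near them, without
constructing them from regular data.

We treat both ends here with no assumption on how the solution behaves at the
singularity. For $p=\rho$, and more generally for the hard phase
$p=\rho-\rho_0$ of \cite{chr95}, we show that the centre becomes singular
exactly when $\int\sqrt{\rho+p}\,d\tau$ diverges along it, and that the
singularity is then not even locally naked. Unlike the theorem of
\cite{chr99}, this holds for all smooth fluid solutions, with no exceptional
set. For every $-1<k<0$ we construct analytic collapsing solutions with a
locally naked central singularity. The occurrence of both outcomes asserted in
\cite{gj} is thereby proved for negative $k$, and disproved for $k=1$.

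Section II contains the field equations and the meaning given to regularity
and visibility. In Section III we obtain the estimates for the stiff fluid and
construct the solutions with negative pressure. The visibility of the
singularity is decided in Section IV, where the two results are stated in full.
Section V gives the conclusions.

\section{Field equations and regularity conditions}

We use units with $8\pi G=c=1$. The fluid has four-velocity $V$ and satisfies
$\rho+p>0$. In comoving coordinates the metric is
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\psi}dr^2+R^2d\Sigma^2 ,
\label{metric}
\end{equation}
where $d\Sigma^2$ is the metric of the unit sphere. Put $G=e^{-2\psi}R'^2$ and
$H=e^{-2\nu}\dot R^2$. Where $R'\dot R\ne0$, the Einstein equations are
equivalent to \cite{ms}
\begin{equation}
F'=\rho R^2R',\quad \dot F=-pR^2\dot R,\quad \nu'=-\frac{p'}{\rho+p},\quad
R'\dot G=2\dot R\nu'G,\quad G-H=1-\frac FR .
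\label{ms}
\end{equation}
As in \cite{gj}, we fix the time coordinate by
\begin{equation}
e^{-\nu}=\rho^{k/(1+k)}\quad(p=k\rho),\qquad
e^{-\nu}=\sqrt{(\rho+p)/2}\quad(p=\rho-\rho_0).
\label{lapse}
\end{equation}
The two choices agree for $p=\rho$.

This time has an invariant meaning. The Euler equation says that the exterior
derivative of $e^{-\nu}V_adx^a$ is annihilated by $V$. In spherical symmetry
that derivative is a two-form on the two-dimensional space of orbits, so it
vanishes. We always take the space of orbits to be simply connected. There is
then a function $t$ on the whole fluid spacetime with
$\nabla_at=-e^{-\nu}V_a$, and it increases along every future directed causal
curve.

Suppose that the central world line, with proper time $\tau$, is regular up to
an ideal end point $O$. Following Penrose \cite{pen79}, we call $O$
\emph{visible} if some event has the entire central world line in its past.
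This is so, in particular, if the outgoing light rays from the centre converge
to a null geodesic issuing from $O$. A visible singularity is called locally
naked. Since $t$ increases along causal curves,
\begin{equation}
O\ \hbox{is visible from an event in the fluid}\quad\Longrightarrow\quad
\int^{O}e^{-\nu}d\tau<\infty .
\label{nec}
\end{equation}

For $p=\rho-\rho_0$ with $\rho_0\ge0$, we write $\phi$ for $t$ and put
$\Lambda=\rho_0/2$. The field equations become
$R_{ab}=2\nabla_a\phi\nabla_b\phi+\Lambda g_{ab}$ and $\Box\phi=0$. This is the
familiar correspondence with a scalar field \cite{chr95,bcgn}. In null
coordinates,
\begin{equation}
ds^2=-\Omega^2du\,dv+R^2d\Sigma^2,\qquad
\mu\equiv\frac FR=1+\frac{4R_uR_v}{\Omega^2},
\end{equation}
the equations that we need are
\begin{align}
(\Omega^{-2}R_v)_v&=-\Omega^{-2}R\phi_v^2,\label{ray}\\
(RR_u)_v=(RR_v)_u&=-\tfrac14\Omega^2(1-\Lambda R^2),\label{rad}\\
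(R\phi_v)_u&=-R_v\phi_u .\label{wave}
\end{align}
What distinguishes the fluid from a general scalar field is that
\begin{equation}
\phi_u\ge0,\qquad \phi_v\ge0 .
\label{sign}
\end{equation}

We place the centre at $u=v$ and $O$ at $u=v=0$. Our regularity condition is
that the solution be smooth, with a regular centre, in a region
\begin{equation}
\D(v_1)=\{u_0\le u<0,\ u\le v\le v_1\},\qquad v_1\ge0 .
\end{equation}
The region $\D(0)$ is the causal past of $O$ above the initial cone $u=u_0$.
Smoothness there says that $O$ develops from regular data and has no earlier
breakdown in its past. A Cauchy horizon issuing from $O$ would be the boundary
$u=0$ of a region with $v_1>0$. We also require $\Lambda R^2<1$ on the initial
cone. This is no condition for $p=\rho$, and otherwise it limits only the size
of the region. We write $\phi_c(u)=\phi(u,u)$ for the central value of $\phi$.

\section{Evolution of the collapsing cloud}

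\subsection{The stiff fluid}

We shall show that no singularity forms at $O$ if $\phi_c$ stays bounded.

\emph{Monotonicity.} On an outgoing cone where $\Lambda R^2<1$, integrating
(\ref{rad}) from the centre gives $R_u<0$. Hence $\Lambda R^2<1$ propagates
from the initial cone, and $R_u<0$ throughout $\D(v_1)$. By (\ref{rad}), $RR_v$
then decreases strictly along ingoing rays. In particular $R_v>0$ for $v<0$,
because those rays end at the centre, where $RR_v=0$.

By (\ref{ray}), the part of an outgoing cone on which $R_v>0$ is an interval
starting at the centre. There we use $R$ as a coordinate, as in \cite{chr86},
and put
\begin{equation}
\dR=\frac{\partial_v}{R_v},\qquad \theta=R\dR\phi,\qquad h=\phi+\theta,\qquad
E=\frac{\Omega^2}{2R_v},\qquad B=-2R_u .
\end{equation}
The metric is $-EB\,du^2-2E\,du\,dR+R^2d\Sigma^2$, and $1-\mu=B/E$. The
derivative along ingoing rays is
$D=\partial_u|_v=\partial_u|_R-\frac12B\dR$. Equations
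(\ref{ray})--(\ref{wave}) read
\begin{equation}
\dR\ln E=\frac{\theta^2}{R},\qquad \dR(RB)=E(1-\Lambda R^2),\qquad
Dh=\tfrac12\theta\,\dR B ,
\label{bondi}
\end{equation}
and they imply
\begin{equation}
\dR(R\mu)=(1-\mu)\theta^2+\Lambda R^2 .
\label{mass}
\end{equation}
Thus $0\le\mu<1$ where $R_v>0$, and consequently
\begin{equation}
a\equiv\dR\ln B=\frac{\mu-\Lambda R^2}{(1-\mu)R}\ge-\Lambda R,\qquad
D\ln R_v=aR_u .
\label{a}
\end{equation}
So $e^{\Lambda R^2/2}R_v$ does not increase along an ingoing ray while it is
positive. Since $e^{1/2}<2$, we obtain
\begin{equation}
R_v(u',v)\le2R_v(u,v)\qquad\hbox{if } u\le u'\hbox{ and }R_v(u',v)>0 .
\label{mono}
\end{equation}
Taking $u=u_0$ shows that $R_v$ is bounded above. Hence $R(u,0)\to0$ as
$u\to0$. Also, the centre reaches $O$ in finite proper time, because
$d\tau=\Omega\,du=2R_v\,du$ along it.

Now integrate (\ref{wave}) along an ingoing ray with $v<0$, up to the centre,
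where $R\phi_v=0$. By (\ref{sign}) and (\ref{mono}),
\begin{equation}
0\le\theta(u,v)=\int_u^v\frac{R_v(u',v)}{R_v(u,v)}\,\phi_u(u',v)\,du'
\le2\,[\phi_c(v)-\phi(u,v)]\le2\,[\phi_c(v)-\phi_c(u)] .
\label{key}
\end{equation}
This is the main use of the fluid condition. It bounds the scale invariant
gradient $\theta$, everywhere in the past of $O$, by the increase of $\phi$ at
the centre.

\emph{An estimate for small $\theta$.} The next step is a form of
Christodoulou's continuation principle for small $\mu$ \cite{chr93}. We give a
direct proof which includes $\Lambda$. Put $Z=\dR h$ and $\epsilon=1/10$. Let
$W=\{u_1\le u\le u',\ u\le v\le v'\}$ be a compact region of smoothness on which
\begin{equation}
R_v>0,\qquad |\theta|\le\epsilon,\qquad R\le R_1,
\qquad\hbox{where }\Lambda R_1^2\le\epsilon^2 .
\label{hyp}
\end{equation}
If $Z_1$ is the maximum of $|Z|$ on the cone $u=u_1$ of $W$, we claim that
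\begin{equation}
\max_W|Z|\le\max\left\{\frac{\epsilon}{R_1},\
\frac{4R_1Z_1^2}{\epsilon}\right\}.
\label{Zbound}
\end{equation}

To prove this, let $K=\max\{\max_W|Z|,\ \epsilon/R_1\}$ and
$m(R)=\min\{\epsilon,KR\}$. The identity $\dR(R\theta)=RZ$ gives
\begin{equation}
|\theta|\le\tfrac12R\max_W|Z| .
\label{thZ}
\end{equation}
Thus $|\theta|\le m$. Also $\Lambda R^2\le m^2$, since $\Lambda\le K^2$. Then
(\ref{mass}) gives $0\le\mu\le2m^2\le1/50$, and (\ref{a}) gives
$|a|\le2.1\,m^2/R$. Differentiating the last equation of (\ref{bondi}), we find
\begin{equation}
DZ=Z\,\dR B+\tfrac12\theta\left(\dR^2B-\dR B/R\right).
\end{equation}
We eliminate $\dR^2B$ by the first two equations of (\ref{bondi}), and divide
by $DR=-B/2$. Along an ingoing ray this yields
\begin{equation}
\frac{dZ}{dR}=-2aZ-\theta\left[
\frac{\theta^2(1-\Lambda R^2)-2\Lambda R^2}{(1-\mu)R^2}-\frac{3a}{R}\right],
\qquad
\left|\frac{dZ}{dR}\right|\le\frac{5m^2}{R}|Z|+\frac{10m^3}{R^2}.
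\end{equation}
The integrating factor satisfies
\begin{equation}
Q(R)\equiv\exp\int_0^R\frac{5m(x)^2}{x}\,dx
\le1.03\max\{1,KR/\epsilon\}^{1/20}.
\end{equation}
Splitting the following integral at $R=\epsilon/K$, we get
\begin{equation}
\int_0^\infty Q\,\frac{10m^3}{R^2}\,dR
\le10.3\,\epsilon^2K\left(\frac12+\frac{20}{19}\right)\le\frac K5 .
\end{equation}
Every ingoing ray in $W$ starts on the cone $u=u_1$. With
$X=KR_1/\epsilon\ge1$, Gronwall's inequality therefore gives
\begin{equation}
\max_W|Z|\le1.03\,X^{1/20}Z_1+K/5 .
\end{equation}
If $X>1$, the left side equals $K$, and so
$X^{1/2}\le X^{19/20}\le2R_1Z_1/\epsilon$. This proves (\ref{Zbound}).

\emph{Bounded $\phi_c$ implies bounded $Z$.} Suppose now that $\phi_c$ is
bounded. Being monotone, it has a limit at $O$. By (\ref{key}) we can choose
$u_1<0$ so that $\theta\le\epsilon$ and $\Lambda R^2\le\epsilon^2$ for
$u\ge u_1$, $v<0$. Then $\mu\le2\epsilon^2$ there by (\ref{mass}). By
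continuity these bounds hold on $v=0$ too, and $\mu<1$ gives $R_v>0$ on that
cone. Applying (\ref{Zbound}) with $v'=0$ and letting $u'\to0$, we find that
$Z$ is bounded in the part $u\ge u_1$ of $\D(0)$.

If $v_1>0$, the bound extends beyond $v=0$. Since $R(u,0)\to0$, we can choose
first $u_2$ close to $0$, and then a small $v_2>0$, so that on the segment
$u=u_2$, $v\le v_2$,
\begin{equation}
R_v>0,\qquad R_2|Z|\le\epsilon/2,\qquad \Lambda R_2^2\le\epsilon^2,
\qquad\hbox{where }R_2=R(u_2,v_2).
\end{equation}
By (\ref{thZ}), the conditions (\ref{hyp}) hold on this segment with $R_2$ in
place of $R_1$. As long as they hold on $\{u_2\le u\le u',\ u\le v\le v_2\}$,
the estimate (\ref{Zbound}) gives $|Z|\le\epsilon/R_2$. This improves them to
$|\theta|\le\epsilon/2$ and $\mu\le2\epsilon^2$, and the latter keeps $R_v$
positive. By continuity in $u'$ they never fail. Hence $Z$ is bounded, and
$\mu\le1/50$, on
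\begin{equation}
\N=\{u_2\le u<0,\ u\le v\le v_2\}.
\end{equation}
For $v_1=0$ we take $u_2=u_1$ and $v_2=0$. The argument involves only the past
of the point considered. If the solution is known in just a part of such a
region $\N$, the same bounds hold at every point whose past lies in that part.

\emph{Higher derivatives.} On $\N$ we replace $u$ by the central proper time
$\tau$, which has a finite range. Equations (\ref{bondi}) keep their form, and
now $E=B=1$ at $R=0$. Thus
\begin{equation}
\phi=\int_0^1h(\tau,xR)\,dx,\qquad
E=\exp\int_0^Rx\,[\dR\phi(\tau,x)]^2dx,\qquad
B=\int_0^1[E(1-\Lambda R^2)](\tau,xR)\,dx .
\label{avg}
\end{equation}
Since $\phi_c$ and $Z$ are bounded, so are $h,\phi,E,B$ and their first
$R$-derivatives. Let $n\ge2$, and suppose that $\dR^jh$ is bounded for $j<n$.
Let $Y_n(\tau)$ be the maximum of $|\dR^nh|$ on the cone $\tau$. By
(\ref{avg}), the $R$-derivatives of $\phi,E,B$ of order less than $n$ are
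bounded, and those of order $n$ are at most $C(1+Y_n)$. The same bound holds for
\begin{equation}
\theta\,\dR^{n+1}B=\dR\phi\,
\left\{\dR^n[E(1-\Lambda R^2)]-(n+1)\dR^nB\right\}.
\end{equation}
Differentiating the last equation of (\ref{bondi}) $n$ times gives
\begin{equation}
2D\dR^nh=\sum_{j=1}^n\binom nj\dR^jB\,\dR^{n+1-j}h
+\sum_{j=0}^n\binom nj\dR^{j+1}B\,\dR^{n-j}\theta .
\end{equation}
In each product other than $\theta\,\dR^{n+1}B$, both factors have order at
most $n$, and at most one has order $n$. Hence $|D\dR^nh|\le C(1+Y_n)$.
Integration along ingoing rays and Gronwall's inequality show that $Y_n$ is
bounded.

By induction all $R$-derivatives are bounded, and (\ref{bondi}) and
(\ref{avg}) then bound the mixed derivatives as well. So $\phi$, $E$ and $B$
extend as smooth functions of $(\tau,R)$ up to the limiting cone $u=0$, with
$E\ge1$. The same is true of $\rho+p=4E^{-1}\dR\phi\,D\phi$ and, by
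(\ref{mass}), of $F/R^3$. The curvature is therefore bounded. Finally, $a$ is
bounded, so (\ref{a}) keeps $R_v$ away from zero. When $v_2>0$ the limiting
cone thus expands to a positive radius.

\subsection{Negative pressures}

Now let $p=k\rho$ with $-1<k<0$. The fluid equations are elliptic in this case
(see \cite{ggmp}). We make use of this by prescribing a singular density on
the central world line and solving in the angle around $O$.

\emph{The equations.} We take $t$ and $R$ as coordinates, as in \cite{ll}. Put
$\rho=e^{(1+k)L}$, so that $\nu=-kL$. With $U=V(R)$ and $\Gamma^2=1+U^2-F/R$,
\begin{equation}
ds^2=-e^{2\nu}dt^2+\Gamma^{-2}(dR-Ue^\nu dt)^2+R^2d\Sigma^2,\qquad
V=e^{kL}\partial_t+U\dR .
\label{pg}
\end{equation}
In this subsection $\dR$ is taken at fixed $t$. We shall solve
\begin{align}
&V(L)+\dR U+2U/R=0,\label{e1}\\
&V(U)+k\Gamma^2\dR L+\frac{F}{2R^2}+\frac{k\rho R}{2}=0,\label{e2}\\
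&dF=\rho R^2dR-(1+k)e^LUR^2dt .\label{e3}
\end{align}
These imply (\ref{ms}). Indeed, choose $r$ constant along $V$ with $R'>0$. Then
(\ref{pg}) takes the form (\ref{metric}), with $G=\Gamma^2$ and $H=U^2$.
Equation (\ref{e3}) gives the two equations for $F$, and $\nu=-kL$ gives the
one for $\nu'$. From (\ref{e2}) and (\ref{e3}) we get
$V(\Gamma^2)=2U\Gamma^2\dR\nu$, which is the equation for $\dot G$.

Equation (\ref{e1}) says exactly that the right side of (\ref{e3}) is a closed
form. This form vanishes on the centre. It is therefore enough to impose
(\ref{e3}) along arcs starting at the centre, with $F=0$ there.

For a small parameter $\beta>0$ put $q=1-k\beta$, $b=(1+k)\beta$, and introduce
coordinates $\ell>0$ and $0\le y\le5\pi/6$ by
\begin{equation}
t=-\ell^q\cos y,\qquad R=\ell\sin y .
\end{equation}
The centre is $y=0$, and $O$ is $\ell=0$. We look for a solution of the form
\begin{equation}
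L=-\beta\ln\ell+\lambda(y,z),\qquad U=U(y,z),\qquad
F=\frac{R^2}{\ell}\,\eta(y,z),\qquad z=\ell^{\,2-b},
\label{ansatz}
\end{equation}
where $w=(\lambda,U,\eta)$ vanishes at $y=0$. Write $s=\sin y$, $c=\cos y$,
$J=qc^2+s^2$ and $S=\ell\partial_\ell$, which acts on functions of $(y,z)$ as
$(2-b)z\partial_z$. Then $\Gamma^2=1+U^2-s\eta$, and
\begin{equation}
\ell J\,V=A_1\partial_y+A_2S,\qquad \ell J\,\dR=qc\,\partial_y+sS,\qquad
A_1=e^{k\lambda}s+qcU,\qquad A_2=sU-e^{k\lambda}c .
\label{frame}
\end{equation}
Equations (\ref{e1}), (\ref{e2}) and the $y$-component of (\ref{e3}) become
\begin{align}
A_1\lambda_y+qc\,U_y&=-A_2(S\lambda-\beta)-s\,SU-2JU/s,\label{y1}\\
k\Gamma^2qc\,\lambda_y+A_1U_y&=-A_2SU-k\Gamma^2s(S\lambda-\beta)
-\tfrac12J\left(\eta+kzs\,e^{(1+k)\lambda}\right),\label{y2}\\
\eta_y+2c\,\eta/s&=z\left(c\,e^{(1+k)\lambda}-(1+k)sUe^\lambda\right).
\label{y3}
\end{align}

From now on we treat $\beta$ and $z$ as independent complex variables. At
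$\beta=z=w=0$, the determinant of the left sides of (\ref{y1}) and (\ref{y2})
is $s^2-kc^2$. Because $k<0$, it has no real zero. We can thus solve for
$\lambda_y$ and $U_y$ when $(\beta,z,w)$ is small and $y$ lies in a thin
complex rectangle $\Y$ about $[-5\pi/6,5\pi/6]$. To first order in
$(\beta,z,w)$, the term $-2JU/s$ contributes to $(\lambda_y,U_y)$ the amount
\begin{equation}
-\frac{2U}{s}\,\frac{(s,\,-kc)}{s^2-kc^2}.
\end{equation}
This is $(0,-2U/y)$ plus $U$ times a holomorphic function of $y$. With
$P={\rm diag}(0,1,1)$, the system therefore has the form
\begin{equation}
w_y+\frac2yPw={\cal A}\,z\partial_zw+{\cal C}\,\frac{Pw}{y}+{\cal B},
\qquad w|_{y=0}=0 .
\label{fuchs}
\end{equation}
The coefficients ${\cal A},{\cal B},{\cal C}$ are bounded holomorphic functions
of $y\in\Y$ and of $(\beta,z,w)$ near zero, and ${\cal B}$ and ${\cal C}$
vanish at $\beta=z=w=0$.

\emph{Solution by a convergent series.} Substitute
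$w=\sum_{i+j\ge1}w_{ij}(y)\beta^iz^j$ in (\ref{fuchs}). Each coefficient must
satisfy
\begin{equation}
w_{ij}(y)=y\int_0^1x^{2P}\,(M_jw_{ij}+f_{ij})(xy)\,dx,\qquad
M_j=(j{\cal A}+\partial_w{\cal B})|_{\beta=z=w=0}.
\end{equation}
Here $f_{ij}$ is built from coefficients of lower total degree. It is
holomorphic, because those coefficients vanish at $y=0$. This linear Volterra
equation has a unique holomorphic solution on $\Y$, so the formal series exists
and is unique.

For convergence we use a norm with shrinking radius, the usual device for
Cauchy--Kovalevskaya and Fuchsian problems (see e.g.\ \cite{bg}). Fix an
integer $d\ge1$ and a ray $y=\xi e^{i\alpha}$ in $\Y$. For a series $f$ put
\begin{equation}
\|f\|=\sum_{i+j\le d}|f_{ij}|\gamma^{i+j},\qquad
\|f\|_1=\sum_{i+j\le d}(i+j)|f_{ij}|\gamma^{i+j},
\end{equation}
with the components summed as well. The first norm is submultiplicative, and
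$\|\beta\|=\|z\|=\gamma$. Let $N=\|w\|+2\gamma$. By Cauchy's estimates there
are constants $C,\gamma_*>0$, independent of $d$ and of the ray, such that
$N\le\gamma_*$ implies $\|{\cal A}\|\le C$ and
$\|{\cal B}\|+\|{\cal C}\|\le CN$. Now let $\gamma=\gamma_0e^{-2C\xi}$, with
$4\gamma_0=\min\{\gamma_*,2/C\}$. As long as $\|w\|\le2\gamma_0$, equation
(\ref{fuchs}) gives, for almost every $\xi$,
\begin{equation}
\frac{d\|w\|}{d\xi}+\frac2\xi\|Pw\|
\le-2C\|w\|_1+C\|w\|_1+\frac{CN}{\xi}\|Pw\|+C\|w\|+2C\gamma .
\end{equation}
Since $CN\le2$ and $\|w\|\le\|w\|_1$, it follows that
$d\|w\|/d\xi\le2C\gamma$. Integrating from $\|w\|=0$ at $\xi=0$ gives
$\|w\|\le\gamma_0$. By continuity this holds on the whole ray, and it is
uniform in $d$. The series thus converges to a holomorphic solution for
$y\in\Y$ and $|\beta|,|z|<\gamma_0\exp(-2C\sup_\Y|y|)$.

We take $\beta>0$ small and restrict to $0<\ell\le\ell_0$, where
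$\ell_0^{\,2-b}=\beta^2$. Then $w=O(\beta)$ uniformly.

\emph{Regularity of the centre.} By uniqueness, $w$ is real for real arguments.
The equations are unchanged by $(y,\lambda,U,\eta)\to(-y,\lambda,-U,-\eta)$, so
$\lambda$ is even in $y$ while $U$ and $\eta$ are odd. Near the centre, $L$,
$U/R$ and $(\Gamma^2-1)/R^2$ are therefore analytic functions of $t$ and $R^2$.
Hence the metric (\ref{pg}) and the fluid variables are analytic there in the
Cartesian coordinates belonging to $R$.

\emph{The cloud is collapsing.} At order $\beta^1z^0$ we have $\eta_{10}=0$.
Put $L_1=\lambda_{10}-\ln\ell$ and $U_1=U_{10}$, with $t=-\ell\cos y$ at this
order. The remaining equations reduce to
\begin{equation}
\partial_tL_1+R^{-2}\dR(R^2U_1)=0,\qquad \partial_tU_1+k\,\dR L_1=0 .
\end{equation}
Let $\kappa=\sqrt{-k}$, and define $\chi\in[0,\pi)$ by $\cot\chi=-\kappa t/R$.
Direct differentiation shows that
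\begin{equation}
L_1=1-\chi\cot\chi-\tfrac12\ln\left(t^2+\frac{R^2}{\kappa^2}\right),\qquad
U_1=-\frac{\kappa\,(\chi-\sin\chi\cos\chi)}{2\sin^2\chi}
\end{equation}
is a solution of the required form with the right values at $y=0$. By
uniqueness it is the one we have constructed. It satisfies $U_1\le-c_0y$ on
$[0,5\pi/6]$ for some $c_0>0$. Since $U$ is odd in $y$ and $z\le\beta^2$, we
have $U=\beta U_1+O(\beta^2y)$. Thus $\dot R<0$ off the centre when $\beta$ is
small, and by (\ref{ms}) we have a solution of the Einstein equations.

\section{Visibility of the singularity}

Consider the stiff fluid first. If $\phi_c$ is bounded, we have seen that $O$
is regular. Suppose instead that $\phi_c\to\infty$. The proper time to $O$ is
finite, so the central density is unbounded and $O$ is a curvature singularity.
By (\ref{nec}), no event in the fluid can see it.

We can also describe what happens to the outgoing light cones. Put
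$\phi_0=\phi_c(u_0)$ and $\phi_1=\phi(u_0,v_1)$, and let $R_0$ be the largest
radius on the initial cone. At a point where $R_v>0$, integrate (\ref{wave})
from the initial cone. By (\ref{sign}) and (\ref{mono}),
\begin{equation}
(R\phi_v)(u_0,v)\ge\int_{u_0}^uR_v\phi_u\,du'
\ge\tfrac12R_v(u,v)\,[\phi(u,v)-\phi(u_0,v)]
\ge\tfrac12R_v(u,v)\,[\phi_c(u)-\phi_1].
\end{equation}
Once $\phi_c(u)>\phi_1$, the resulting upper bound on $R_v$ is trivially true
also where $R_v\le0$. Integrating it in $v$ from the centre gives
\begin{equation}
R(u,v)\le\frac{2R_0(\phi_1-\phi_0)}{\phi_c(u)-\phi_1}
\qquad\hbox{in }\D(v_1).
\label{crush}
\end{equation}
The cones therefore shrink uniformly to zero area.

Next, take a causal geodesic in $\D(v_1)$ with tangent $T$, on which $u\to0$
within a finite range of the affine parameter $\sigma$. Along it
$\phi\ge\phi_c(u)\to\infty$. By the Cauchy--Schwarz inequality,
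$\int(d\phi/d\sigma)^2d\sigma$ diverges, and so does
$\int R_{ab}T^aT^bd\sigma$. Such a geodesic cannot be continued in any $C^2$
extension of the metric, whatever the symmetry or matter content of the
extension. Together with Section III A, this proves the following.

\medskip
\noindent{\bf Theorem 1.} {\it Let a spherically symmetric perfect fluid
solution with $p=\rho-\rho_0$, $\rho_0\ge0$, be smooth in $\D(v_1)$ for some
$v_1\ge0$, with $\rho_0R^2<2$ on the initial cone. Let
$I=\int\sqrt{\rho+p}\,d\tau$ along the centre up to $O$.

(i) If $I<\infty$, there is no singularity at $O$. In a neighbourhood of $O$ in
$\D(v_1)$ the density and curvature are bounded, and the metric and the fluid
potential extend smoothly in $(\tau,R)$ to $u=0$.

(ii) If $I=\infty$, then $O$ is a curvature singularity. It is not visible from
any event of any spherically symmetric spacetime which contains $\D(0)$, is
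filled with this fluid, and has a simply connected space of orbits. The area
radius tends to zero uniformly as $u\to0$, and no causal geodesic of $\D(v_1)$
can be continued across $u=0$ in a $C^2$ metric.

In particular, for $p=\rho$ no locally naked central singularity develops from
smooth data.}
\medskip

For $k=1$ the time $\phi$ is the comoving time of \cite{gj}. A singular centre
thus always has $t_s(0)=\infty$, and the expansion of the singularity curve
$t_s(r)$ about a finite value, on which the criterion of \cite{gj} rests, is not
available. The divergence found in \cite{bgj} holds without the hypotheses made
there. No exact solution with timelike gradient has the locally naked
singularity reported in \cite{gjm}. There is no conflict with the examples of
\cite{chr94}, since (\ref{sign}) fails in them. As for points off the centre,
it is known that a first singularity of the scalar field equations in the
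untrapped region must emanate from the centre \cite{daf}.

The theorem also applies to a star with $\rho_0>0$, bounded by a surface $p=0$
and surrounded by Schwarzschild spacetime. On the surface, $\phi$ grows at the
constant rate $\sqrt{\rho_0/2}$ per unit proper time. The part of the surface
between the initial time and the past light cone of an exterior event has
finite proper length, because the Kruskal spacetime is globally hyperbolic. If
that event could see $O$, then $\phi_c$ would be bounded by the values of $\phi$
on this part, and $O$ would be regular. A central singularity of such a star is
thus hidden from outside observers too.

We turn to the solutions of Section III B. There
$\rho=\ell^{-b}e^{(1+k)\lambda}$ with $\lambda$ bounded. The density and the
Ricci scalar $(1-3k)\rho$ therefore diverge on every approach to $O$, and
nowhere else. On the centre, $\lambda=0$ and $\tau=-q\ell$, so that
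$\rho=(q/|\tau|)^b$. No sphere is trapped, since $F/R=s\eta=O(\beta)$. By
(\ref{frame}), the radial null directions are
\begin{equation}
\ell J\,(V\pm\Gamma\dR)=[\,s\pm c+O(\beta)]\,\partial_y
+[\,\pm s-c+O(\beta)]\,\ell\partial_\ell .
\label{null}
\end{equation}

Follow an ingoing ray backwards from the centre. While $y\le\pi/3$, the value
of $\ell$ increases. The ray cannot cross $y=\pi/3$, because $c-s<0$ there. So
the past of $O$ lies in $y\le\pi/3$. If $t_i<0$ and $2|t_i|<\ell_0^q$, this
past meets the spacelike slice $t=t_i$ within a compact ball of analytic data.
Thus $O$ develops from regular initial data.

Now follow an outgoing ray forwards from the centre, starting at
$\ell=\ell_c$. On $0\le y\le2\pi/3$ we have $s+c>1/3$. For small $\ell_c$ the
ray therefore reaches $y=2\pi/3$ with $\ell\le C\ell_c$, where $C$ does not
depend on $\ell_c$. It then stays in the sector $2\pi/3\le y\le5\pi/6$, because
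$s+c$ is positive on the first edge and negative on the second. In this sector
$s-c>1$, so $\ell$ increases and $dy/d\ln\ell$ is bounded. Every such ray thus
arrives at $\ell=\ell_0$, where $R\ge\ell_0/2$.

Let $\ell_c\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of these rays
converges to an outgoing radial null geodesic $y(\ell)$, $0<\ell\le\ell_0$,
whose past end is $O$. An event in the chronological future of this geodesic
has in its past all late rays of the subsequence, and hence the whole central
world line. We have proved the following.

\medskip
\noindent{\bf Theorem 2.} {\it For every $k\in(-1,0)$ there is a $b_0>0$ with
the following property. For each $b\in(0,b_0)$, the Einstein equations with
$p=k\rho$ have a real analytic spherically symmetric solution with $\rho>0$,
$R'>0$, $\dot R<0$ off the centre, and no trapped spheres. Its central density
is proportional to $|\tau|^{-b}$, and it develops a central curvature
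singularity from regular initial data. This singularity is locally naked: an
outgoing radial null geodesic issues from it and reaches a positive area radius.}
\medskip

The other outcome occurs for each of these values of $k$ as well. In the flat
Friedmann collapse, with scale factor $(-\tau)^{2/(3+3k)}$, no event lies to the
future of the singularity.

\section{Conclusions}

The equation of state can by itself decide whether the central singularity is
visible. For every $-1<k<0$ both outcomes occur, and no assumption about the
existence of suitable evolutions is needed to say so. For $k=1$ no smooth
initial density and velocity profiles lead to a central singularity that can be
seen from within the fluid. Condition (\ref{nec}) indicates why this value is
special. At the scale invariant rate $\rho\sim\tau^{-2}$, the integral of
$\rho^{k/(1+k)}$ converges for every $k<1$ and diverges at $k=1$. Theorem 1
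shows that a stiff fluid cannot avoid this divergence by forming a weaker
singularity.

Both results have limits. Theorem 1 concerns the matter while it is a fluid. A
stiff fluid may reach $\rho+p=0$, as happens in the critical solution of
\cite{bcgn}, and we make no claim about a continuation by a scalar field with
spacelike gradient or by another phase. Nor have we shown that trapped spheres
always form, since (\ref{crush}) allows a null singular boundary of zero area.
The solutions of Theorem 2 are local. We do not prescribe their initial density
profile, and we assert neither their stability nor an asymptotically flat
extension. The range $0<k<1$, for which we refer to \cite{op,ghj}, has not been
treated here. It would be of interest to know whether Theorem 1 survives for
equations of state that become stiff only in the limit of infinite density.

\end{document}
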